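\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\alg}{\texttt{Quo-MEG}}

\title{A Delay-tolerant Accelerated Algorithm for Similar Workers,\\ Near-Optimal on Every Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a convex problem can be solved asynchronously when the workers' functions are related, for instance through similar, clustered or coded data. For a set $A$ of workers, let $\Lambda(A)$ be the smoothness constant of the part of the objective that no linear combination of their functions reproduces. From $\Lambda$ and an arbitrary sequence of delays we build a clock $S_K$. Starting at distance $R$ from a solution, no randomized algorithm guarantees an error below order $R^2/S_K^2$ after $K$ exchanges. One algorithm, which knows nothing about the delays, attains this bound up to a logarithm. For constant response times we obtain the optimal error at time $T$ up to universal constants: it is $R^2T^{-2}\int_0^T\Lambda(A_h)\,h\,dh$, where $A_h$ is the set of workers that respond within time $h$. The algorithm requests batches of gradients. For constant response times, allowing only one gradient per exchange costs a subpolynomial factor.
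\end{abstract}

\section{Introduction}

Fitting a model to data spread over $M$ machines usually amounts to solving
\begin{equation}\label{eq:pb}
\min_{x\in\R^n}\ F(x)=f(x)+g(x),\qquad f=\frac1M\sum_{i=1}^M f_i .
\end{equation}
Here $f_i$ is the smooth loss of machine $i$, the average $f$ is convex, and $g$ is a proper closed convex function with a computable proximity operator. Suppose that some machines answer late. If the $f_i$ are all equal, the late machines can be ignored. If the $f_i$ are unrelated, every machine must be heard again and again. Most applications lie between these extremes, and this paper determines what a late machine costs there.

\subsection{Distributed setting}\label{sec:setting}

We use the master--worker model of Mishchenko, Iutzeler and Malick \cite{MIM}. Their algorithm \texttt{DAve-RPG} tolerates unbounded delays. Its progress is counted in epochs, and an epoch ends only when every worker has been heard. The slowest worker therefore sets the pace of the guarantee, however well the others could stand in for it.

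Call a function \emph{$\beta$-smooth} if its gradient is $\beta$-Lipschitz; no convexity is implied. Let $\nu$ be a seminorm on $\R^M$. The class $\mathcal P(\nu,R)$ consists of the problems \eqref{eq:pb}, in any dimension, such that
\[
\sum_i w_if_i\ \text{ is $\nu(w)$-smooth for every } w\in\R^M,
\]
and $F$ has a minimizer $x^\star$ within distance $R$ of the starting point $x^0$. Any list of smoothness bounds on the $f_i$ and on their linear combinations defines such a class: take the largest seminorm that obeys the list. The $f_i$ themselves need not be convex.

Put $\bar w=(1/M,\dots,1/M)$. For a set $A$ of workers define
\begin{equation}\label{eq:Lambda}
\Lambda(A)=\min\{\nu(\bar w-w):\ w_i=0\text{ for } i\notin A\},
\end{equation}
and let $w^A$ attain the minimum. The function $\Lambda$ is nonincreasing and vanishes on the set of all workers. We write $L=\Lambda(\emptyset)$ and assume $L>0$. Then $f$ is $L$-smooth.

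\medskip\noindent\emph{Pairwise similarity.} Add a fictitious function $f_0=0$. Suppose that $f_i-f_j$ is $\delta_{ij}$-smooth, where $\delta$ is a pseudometric on $\{0,\dots,M\}$. The largest compatible seminorm gives
\begin{equation}\label{eq:metric}
\Lambda(A)=\frac1M\sum_{i=1}^M\chi_i,\qquad \chi_i=\min_{j\in A\cup\{0\}}\delta_{ij}.
\end{equation}
Indeed, replacing each $f_i$ by its nearest neighbor in $A\cup\{0\}$ proves ``$\le$''. Conversely, $|\chi_i-\chi_j|\le\delta_{ij}$ implies $|\ip{\chi}{w}|\le\nu(w)$, and $\chi$ vanishes on $A$, which proves ``$\ge$''. This example covers identical workers, unrelated workers, the usual Hessian similarity, and clusters.

\medskip\noindent\emph{Coded data.} If $f_i=\sum_rH_{ir}\ell_r$ for $1$-smooth pieces $\ell_r$, we may take $\nu(w)=\|H^\top w\|_1$. Then $\Lambda(A)$ is the error of decoding the full gradient from the workers in $A$.

\subsection{Contributions and outline}

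Our main result holds for every seminorm $\nu$ and every schedule of exchanges. The smallest expected error that can be guaranteed on $\mathcal P(\nu,R)$ after $K$ exchanges lies between
\[
c\,\frac{R^2}{S_K^2}\qquad\text{and}\qquad C\log(2K)\,\frac{R^2}{S_K^2},
\]
where $c,C>0$ are universal and $S_K$ is an explicit shortest-path length built from $\Lambda$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The lower bound applies to randomized algorithms that know the schedule. The upper bound is attained by a single algorithm that does not know it.

When worker $i$ always needs time $\theta_i$, we remove the logarithmic gap (Theorem~\ref{thm:fixed}). For example, let the $f_i$ be $L$-smooth with $\delta$-smooth differences, $\delta\le L$. The optimal error at any time $T\ge\max_i\theta_i$ is then of order
\begin{equation}\label{eq:headline}
\frac{R^2}{T^2}\Big(L\,\min_i\theta_i^2+\frac{\delta}{M}\sum_{i=1}^M\theta_i^2\Big).
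\end{equation}
Only the fastest worker pays for smoothness. The others pay for dissimilarity, and they pay through a mean rather than a maximum.

These upper bounds let a message contain several points. For any fixed $p$, batches of $O(K^{1/p}\log K)$ points suffice, at the price of a factor $4^p$. Corollary~\ref{cor:single} treats messages of a single point.

Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:th} introduces the clock and gives the upper and lower bounds. Section~\ref{sec:ill} evaluates them on examples. The lower bounds are proved in the appendices.

\subsection{Related work}

Delay-tolerant methods for \eqref{eq:pb} include \texttt{DAve-RPG} and the proximal incremental aggregated gradient method \cite{AFJ,WMFJ}. Acceleration under delays, with parameters tuned to a delay bound, is studied in \cite{DREAM}. Zhang and Jaillet \cite{ZJ} let workers communicate at different rates and obtain bounds that depend on averages of these rates.

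Hessian similarity has mostly been exploited in synchronous rounds, starting from \cite{SSZ}. Lower bounds are due to Arjevani and Shamir \cite{AS}. The closest upper bound is the sliding method of Kovalev et al.\ \cite{Kov}, which is optimal in both rounds and local work but waits for all workers in each round. Random client sampling is treated in \cite{LHYZ}, and recent sharp rates for SCAFFOLD appear in \cite{THSRS}. Replacing a missing worker by others is the idea behind gradient coding \cite{TLDK} and client substitution \cite{WX}. To our knowledge, no earlier work gives matching bounds under both similarity and arbitrary delays.

For stochastic gradients, optimal time complexities are known separately for identical and for unrelated workers \cite{TR,T24}, and Tyurin \cite{T26} reports obstacles to bridging the two cases. Our gradients are exact, which is a different regime. Noise forces repeated sampling of each worker even when the $f_i$ differ only by linear terms, whereas one exact gradient reveals such a difference.

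Several of our tools are known. We use Nesterov's averaging in the online-to-batch form of \cite{Cut}, nested as in accelerated gradient sliding \cite{LO}, together with the extragradient inequality \cite{Nem}. Averaging several proximal centers appears in \cite{MIM,ZJ}. Interleaving copies of a method to absorb a delay appears in \cite{WO}, and telescoping over accuracies is borrowed from multilevel Monte Carlo \cite{Giles}. The lower bounds build on chains split among workers \cite{AS} and on the flattened, randomly rotated functions of \cite{WS}.

\section{\alg: Quorums and Multiscale Extragradient}\label{sec:algo}

The communication scheme, \texttt{Quo}, turns the answers of whichever workers are present into gradient differences of a prescribed accuracy. The optimization scheme, \texttt{MEG}, uses coarse differences often and precise ones rarely.

\subsection{Asynchronous master--worker framework}

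At time $0$ the master knows $\nabla f(x^0)$ and sends a message to every worker. Some such initialization is needed, because the class says nothing about linear terms. A message is a finite list of points. At time $k\ge1$, worker $i(k)$ returns the values and gradients of its function at the points of its last message. The master then computes and sends that worker a new message.

Two consecutive exchanges of worker $i$, at times $k<k'$, form a \emph{job} $(i,k,k')$. Time $0$ counts as an exchange of every worker. The \emph{schedule} $(i(k))_{k\ge1}$ is arbitrary, but it does not depend on the coin flips of the algorithm. Let
\[
A(k,k')=\{i:\ \text{worker $i$ has a job that starts and ends in }[k,k']\}.
\]
In the notation of \cite{MIM}, an epoch that begins at time $k$ ends at the first $k'$ for which $A(k,k')$ contains all workers.

\subsection{\texttt{Quo} communication scheme}

A \emph{request} is a list of points with a tolerance $\lambda\ge0$. Once posted, it is added to every outgoing message until it is served. A request posted at time $k$ has been answered at time $k'$ by the workers in $A(k,k')$. It is \emph{served} as soon as this set $A$ satisfies $\Lambda(A)\le\lambda$.

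The master then knows, at the listed points, the gradient of the \emph{surrogate} $\phi=\sum_iw^A_if_i$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:sur}
\big\|\nabla\phi(x)-\nabla\phi(y)-\big(\nabla f(x)-\nabla f(y)\big)\big\|\le\lambda\|x-y\|\qquad\text{for all }x,y.
\end{equation}
Surrogates may be nonconvex, and they change from one request to the next.

\subsection{Optimization scheme: Multiscale Extragradient \texttt{MEG}}

A \emph{run} has $N=2^m$ steps and produces points $z_1,\dots,z_N$. Its parameters are an integer $p\ge1$ and tolerances $L=\lambda_{-1}\ge\lambda_0\ge\dots\ge\lambda_{m-1}>0$. We put
\[
\kappa=\frac{4^p}{N^2},\qquad \eta_l=8\kappa\,2^l\lambda_{l-1}\quad(0\le l\le m),\qquad \eta=\sum_{l=0}^m\eta_l .
\]

\paragraph{Averages.} Write $N$ as a product of $p$ powers of two, each at most $b=2^{\lceil m/p\rceil}$. We define weights $a_t$ and averages $x_t$ by recursion on the number of factors. With no factor there is one step, with $a_1=1$ and $x_1=z_1$. To add a factor $b'$, place $b'$ groups of steps one after the other, and let $a'_t,x'_t$ be the weights and averages already defined within each group. For $t$ in group $d$, set
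\begin{equation}\label{eq:avg}
a_t=\alpha_da_t',\qquad x_t=(1-\beta_d)s_{d-1}+\beta_dx'_t,\qquad s_d=(1-\beta_d)s_{d-1}+\beta_d\sum_{r\in\text{group }d}a'_rz_r,
\end{equation}
where $\alpha_d=\frac{2d}{b'(b'+1)}$ and $\beta_d=\frac2{d+1}$. The value of $s_0$ is irrelevant since $\beta_1=1$. The $a_t$ sum to one, and $x_t=\sum_{r\le t}\omega_{t,r}z_r$ is a convex combination with fixed coefficients.

\paragraph{Blocks and forecasts.} At each \emph{level} $l\in\{0,\dots,m\}$, cut $\{1,\dots,N\}$ into blocks $B^l_1,B^l_2,\dots$ of $2^l$ consecutive steps, and put $B^l_0=\emptyset$. Each block has a \emph{center} $c^l_j$, and $c^l_1=c^l_2=c^l_3=x^0$. We write $c^l(t)$ for the center of the level-$l$ block containing $t$.

Each block also has a \emph{sample} $t^l_j$. At level $0$ this is its only step. At higher levels it is the sample of one of its two halves, chosen by an independent fair coin.

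For $t\in B^l_j$, the \emph{forecast} $y^l_t$ is the average $x_t$ computed with $z_r$ replaced by $c^l(r)$ for all $r\in B^l_{j-1}\cup B^l_j$. In the first block of each level the forecast is $x^0$. In particular $y^m_t=x^0$ for all $t$.

\paragraph{Requests.} For $l<m$ and $0\le j\le 2^{m-l}-2$, request $(l,j)$ has tolerance $\lambda_l$. It lists
\begin{itemize}
\item the forecasts $y^l_t$ and $y^{l+1}_t$ for $t\in B^l_{j+2}$;
\item if $j\ge1$, the two points $x_t$ and $y^l_t$ for $t=t^l_j$.
\end{itemize}
Let $\phi^l_j$ be its surrogate, and put $\phi^l_j=f$ for all other pairs $(l,j)$. For $t\in B^l_j$ define
\[
P^l_t=\nabla\phi^l_{j-2}(y^l_t)-\nabla\phi^l_{j-2}(y^{l+1}_t)\quad(l<m),\qquad
C^l_t=\nabla\phi^l_j(x_t)-\nabla\phi^l_j(y^l_t),
\]
and $P^{-1}_t=C^{-1}_t=0$. Note that $P^l_t=0$ when $j=1$.

\paragraph{Steps and corrections.} The master estimates $\nabla f(x_t)$ by $G_t=\nabla f(x^0)+\sum_{l=0}^{m-1}P^l_t$ and sets
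\begin{equation}\label{eq:step}
z_t=\prox_{(a_t/\eta)g}\Big(\sum_{l=0}^m\frac{\eta_l}{\eta}\,c^l(t)-\frac{a_t}{\eta}\,G_t\Big).
\end{equation}
The error of this estimate is charged to the centers, one piece per level:
\begin{equation}\label{eq:corr}
e^l_t=C^l_t-C^{l-1}_t-P^{l-1}_t,\qquad \tilde c^{\,l}_t=z_t-\frac{a_t}{\eta_l}\,e^l_t,\qquad c^l_{j+3}=\tilde c^{\,l}_{t}\ \text{ for } t=t^l_j .
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{\alg\ (one run)}

\smallskip
\textbf{Master.} For $t=0,\dots,N-1$:
\begin{enumerate}
\item For each $l<m$ such that $t=j2^l$ with an integer $j\ge1$, wait until request $(l,j-1)$ is served. If $j\ge2$, compute $c^l_{j+2}$ by \eqref{eq:corr}.
\item For each $l<m$ such that $t=j2^l$ with an integer $0\le j\le2^{m-l}-2$, post request $(l,j)$.
\item Compute $z_{t+1}$ by \eqref{eq:step}, and then $x_{t+1}$.
\end{enumerate}
Output $\bar z=\sum_ta_tz_t$.

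\smallskip
\textbf{Worker $i$.} Evaluate $\nabla f_i$ at the points received and send the results back.
\end{minipage}}
\end{center}

Every quantity is available when it is needed. The forecasts $y^l_t$ on $B^l_{j+2}$ use only $c^l_{j+1}$, $c^l_{j+2}$ and the steps up to $j2^l$, and the forecasts of level $l+1$ on that block are known earlier. The sample of a block is also the sample of one of its halves, so $C^{l-1}_t$ has already arrived when \eqref{eq:corr} is evaluated. The waiting times and the surrogates depend on the schedule alone.

\subsection{Comparison between \alg\ and \texttt{DAve-RPG}}

Both methods take a proximal step from a fixed weighted average of delayed points. \texttt{DAve-RPG} keeps one such point per worker, and its analysis uses the convexity of each $f_i$. \alg\ keeps one per accuracy level, so workers can replace one another as far as $\nu$ allows.

The difficulty is that the differences between surrogates are nonconvex and vary over time. We therefore use convexity only for $f$ itself, at the points $x_t$. The surrogates enter only through \eqref{eq:sur}. As a result, the costs of the levels add up instead of multiplying.

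\section{Analysis}\label{sec:th}

\subsection{A clock that accounts for similarity}

For $k<k'$, give the window $(k,k']$ the length
\[
\ell(k,k')=\Lambda\big(A(k,k'-1)\big)^{-1/2}\in[L^{-1/2},+\infty].
\]
A window is long when the workers heard in it reproduce $f$ well. The \emph{clock} is the length of the shortest way of cutting time into windows: $S_0=0$ and
\begin{equation}\label{eq:clock}
S_K=\min\Big\{\sum_{j=1}^{J}\ell(k_{j-1},k_j):\ J\ge1,\ 0=k_0<k_1<\dots<k_J=K\Big\}.
\end{equation}
Clearly $S_{k'}\le S_k+\ell(k,k')$, and $L^{-1/2}\le S_K\le KL^{-1/2}$ for $K\ge1$.

If $\ell(k,k')$ is finite, then $[k,k'-1]$ contains at most one of the epoch times of \cite{MIM}. After $e$ epochs we thus have $S_K\ge e/\sqrt L$. With similar workers the clock can run arbitrarily faster than this.

\begin{lemma}\label{lem:wait}
Take $\lambda_l=L4^{-l-1}$. If a run starts at time $k$ and has not finished before time $k'\ge k$, then $S_{k'}\le S_k+2N/\sqrt L$.
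\end{lemma}

\begin{proof}
Let $T_t$ be the minimum of $k'$ and the time at which the master completes line~1 of iteration $t$. Then $T_0=k$ and $T_{N-1}=k'$. We show by induction that $S_{T_t}\le S_k+2t/\sqrt L$.

This is immediate if $T_t=T_{t-1}$. Otherwise, at time $T_t-1$ the master is still waiting in iteration $t$ for a request of some level $l$, posted at time $T_{t-2^l}$. Hence $\Lambda(A(T_{t-2^l},T_t-1))>\lambda_l$, and
\[
S_{T_t}\le S_{T_{t-2^l}}+\lambda_l^{-1/2}\le S_k+\frac{2(t-2^l)}{\sqrt L}+\frac{2^{l+1}}{\sqrt L}. \qedhere
\]
\end{proof}

\subsection{Preliminary: one run}

We first collect the properties of the averages.

\begin{lemma}\label{lem:avg}
The weights \eqref{eq:avg} have the following properties.
\begin{enumerate}
\item[(i)] For every differentiable convex $f$ and all $u,z_1,\dots,z_N$, we have $f(\bar z)-f(u)\le\sum_ta_t\ip{\nabla f(x_t)}{z_t-u}$.
\item[(ii)] $a_t^2\le\kappa$ and $a_t\omega_{t,r}\le\kappa$ for all $r\le t$.
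\item[(iii)] If $z_r$ is constant on a block, then $x_t$ takes at most $b$ values on that block.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on the number of factors. With no factor, $\kappa=1$ and all three claims are clear. Now add a factor $b'$. Let $\kappa'$ be the constant within a group, so that $\kappa=4\kappa'/b'^2$. Put $\sigma_d=\alpha_1+\dots+\alpha_d$. Then $\sigma_d\beta_d=\alpha_d$, $\sigma_d(1-\beta_d)=\sigma_{d-1}$, $\sigma_{b'}=1$ and $s_{b'}=\bar z$.

(i) In group $d$, apply the induction hypothesis to $z\mapsto\beta_d^{-1}f((1-\beta_d)s_{d-1}+\beta_dz)$, whose gradient at $x'_t$ is $\nabla f(x_t)$. Together with the convexity of $f$, this gives
\[
f(s_d)-(1-\beta_d)f(s_{d-1})-\beta_df(u)\le\beta_d\sum_{t\in\text{group }d}a'_t\ip{\nabla f(x_t)}{z_t-u}.
\]
Multiply by $\sigma_d$ and sum over $d$.

(ii) We have $\alpha_d^2\le\alpha_d\beta_d\le4/b'^2$, which gives the first bound. Let $t$ lie in group $d$. If $r$ lies in the same group, then $a_t\omega_{t,r}=\alpha_d\beta_d\,a'_t\omega'_{t,r}\le\kappa$. If $r$ lies in a group $d'<d$, then $a_t\omega_{t,r}=\beta_d\alpha_{d'}\,a'_ta'_r\le\kappa$, because $\alpha_{d'}\le\alpha_d$.

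(iii) A block either lies in one group or is a union of at most $b'$ groups. In the first case $x_t$ is a fixed function of $x'_t$. In the second case $x'_t$ is constant, so $x_t$ depends only on the group.
\end{proof}

By (iii), a request lists at most $2b+2$ distinct points. A message therefore lists at most $m(2b+2)$ points. The next proposition is the core of the upper bounds.

\begin{proposition}\label{prop:run}
If the schedule allows a run to finish, then for every $u\in\operatorname{dom}g$,
\[
\E F(\bar z)-F(u)\le 12\,\kappa\,\|x^0-u\|^2\sum_{l=0}^m4^l\lambda_{l-1}.
\]
\end{proposition}

\begin{proof}
We define $e^l_t$, $\tilde c^{\,l}_t$ and $c^l_{j+3}$ by \eqref{eq:corr} for all indices, including those that the master never computes. Put
\[
D_l=\sum_{t=1}^N\|z_t-c^l(t)\|^2,\qquad D_{-1}=0,\qquad\eta_{-1}=0 .
\]

\emph{Step 1: an extragradient inequality.} Since $\phi^m_1=f$ and $y^m_t=x^0$, we have $C^m_t=\nabla f(x_t)-\nabla f(x^0)$. Summing \eqref{eq:corr} over the levels gives
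\[
\nabla f(x_t)=G_t+\sum_{l=0}^me^l_t .
\]
The optimality condition of \eqref{eq:step} implies
\[
a_t\big(\ip{G_t}{z_t-u}+g(z_t)-g(u)\big)\le\sum_l\eta_l\ip{c^l(t)-z_t}{z_t-u}.
\]
Add $a_t\sum_l\ip{e^l_t}{z_t-u}$ to both sides. The right side becomes $\sum_l\eta_l\ip{c^l(t)-\tilde c^{\,l}_t}{z_t-u}$. We now use the identity
\[
2\ip{c-\tilde c}{z-u}=\|c-u\|^2-\|\tilde c-u\|^2-\|c-z\|^2+\|\tilde c-z\|^2 .
\]
Summing over $t$, and applying Lemma~\ref{lem:avg}(i) to $f$ and Jensen's inequality to $g$, we obtain
\begin{equation}\label{eq:master}
2\big(F(\bar z)-F(u)\big)\le\sum_l\eta_l\sum_t\big(\|c^l(t)-u\|^2-\|\tilde c^{\,l}_t-u\|^2\big)+\sum_l\Big(\frac1{\eta_l}\sum_ta_t^2\|e^l_t\|^2-\eta_lD_l\Big).
\end{equation}

\emph{Step 2: the second sum is nonpositive.} Let $l\ge1$. If the surrogates in $e^l_t$ were all equal to $f$, then $e^l_t$ would vanish. So \eqref{eq:sur} gives
\begin{align*}
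\|e^l_t\|&\le\lambda_{l-1}\big(\|x_t-y^l_t\|+\|x_t-y^{l-1}_t\|+\|y^{l-1}_t-y^l_t\|\big)\\
&\le2\lambda_{l-1}\big(\|x_t-y^l_t\|+\|x_t-y^{l-1}_t\|\big).
\end{align*}
For $l=0$ we have $\|e^0_t\|\le(L+\lambda_0)\|x_t-y^0_t\|\le2\lambda_{-1}\|x_t-y^0_t\|$.

For $t\in B^l_j$, the definition of the forecast and Lemma~\ref{lem:avg}(ii) give
\[
a_t\|x_t-y^l_t\|\le\kappa\sum_{r\in B^l_{j-1}\cup B^l_j}\|z_r-c^l(r)\|.
\]
This sum has at most $2^{l+1}$ terms, and each $r$ occurs for at most $2^{l+1}$ values of $t$. By the Cauchy--Schwarz inequality,
\[
\sum_ta_t^2\|x_t-y^l_t\|^2\le4^{l+1}\kappa^2D_l .
\]
With the definition of $\eta_l$ and the monotonicity of the tolerances, it follows that
\[
\frac1{\eta_l}\sum_ta_t^2\|e^l_t\|^2\le\frac{8\lambda_{l-1}^2\kappa^2\,(4^{l+1}D_l+4^lD_{l-1})}{8\kappa\,2^l\lambda_{l-1}}\le\frac12\eta_lD_l+\frac14\eta_{l-1}D_{l-1}.
\]
Summing over $l$ proves the claim.

\emph{Step 3: the first sum telescopes in expectation.} The surrogates are fixed by the schedule, so $\tilde c^{\,l}_t$ depends only on the coins of blocks that end before step $t$. For $t\in B^l_j$, the event $\{t^l_j=t\}$ has probability $2^{-l}$ and depends only on the coins of blocks that contain $t$. By independence,
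\[
\sum_{t\in B^l_j}\E\|\tilde c^{\,l}_t-u\|^2=2^l\,\E\|c^l_{j+3}-u\|^2 .
\]
Thus the expected contribution of level $l$ to the first sum in \eqref{eq:master} is
\[
2^l\eta_l\sum_j\E\big(\|c^l_j-u\|^2-\|c^l_{j+3}-u\|^2\big)\le3\cdot2^l\eta_l\|x^0-u\|^2 .
\]
Substituting $\eta_l=8\kappa2^l\lambda_{l-1}$ finishes the proof.
\end{proof}

The coins serve only to shorten the messages. If the requests list $x_t$ and $y^l_t$ for all $t\in B^l_j$, and $c^l_{j+3}$ is the mean of the $\tilde c^{\,l}_t$ over that block, the method is deterministic. Step~3 then holds by convexity of the squared norm.

\subsection{Convergence results}

\subsubsection{Rate in the general convex case}

\begin{theorem}[Every schedule]\label{thm:upper}
Fix $p\ge1$. Perform runs from $x^0$ with $m=0,1,2,\dots$, one after the other, with $\lambda_l=L4^{-l-1}$. Let $\hat x^K$ be the output of the last run finished by time $K\ge1$. For every problem in $\mathcal P(\nu,R)$ and every schedule,
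\[
\E F(\hat x^K)-F(x^\star)\le768\cdot4^p\,\log_2(2K+2)\,\frac{R^2}{S_K^2}.
\]
The messages sent up to time $K$ contain $O(K^{1/p}\log(2K))$ points.
\end{theorem}

\begin{proof}
The run with $m=0$ finishes at time $0$. Since $\lambda_0<\Lambda(\emptyset)$, every iteration $t\ge1$ of a run takes at least one exchange. So there is a last finished run, and its size $N=2^m$ satisfies $N\le K+1$. The run in progress has $2N$ steps, which gives the bound on the messages.

Applying Lemma~\ref{lem:wait} to the runs $0,\dots,m+1$ gives
\[
S_K\le\frac2{\sqrt L}\sum_{j=0}^{m+1}2^j\le\frac{8N}{\sqrt L}.
\]
Proposition~\ref{prop:run} bounds the error by $12\cdot4^p(m+1)LR^2/N^2$. Now use $L/N^2\le64/S_K^2$ and $m+1\le\log_2(2K+2)$.
\end{proof}

\subsubsection{Linear convergence in the strongly convex case}

Quadratic growth of $F$ is enough here. Let $S^\mu_K$ be the clock \eqref{eq:clock} with every finite length capped at $\mu^{-1/2}$. For $\mu\le L$ it still satisfies $S_K^\mu\ge e/\sqrt L$ after $e$ epochs.

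\begin{corollary}\label{cor:sc}
Suppose that $F(x)-F(x^\star)\ge\frac\mu2\operatorname{dist}(x,\arg\min F)^2$ for all $x$, with $0<\mu\le L$. A restarted version of \alg\ satisfies, on every schedule,
\[
\E F(\hat x^K)-F(x^\star)\le2\exp\Big(-c_p\sqrt{\frac{\mu}{\log(2L/\mu)}}\;S^\mu_K\Big)\big(F(x^0)-F(x^\star)\big),
\]
where $c_p>0$ depends only on $p$.
\end{corollary}

\begin{proof}
Keep the tolerances of Theorem~\ref{thm:upper}, and take the least $m$ with $48(m+1)4^pL\le\mu4^m$. Then $N=O(\sqrt{(L/\mu)\log(2L/\mu)})$ for fixed $p$. By Proposition~\ref{prop:run}, with $u$ the minimizer nearest to the starting point, a run halves the expected gap.

After each run, post a request of tolerance $0$ that lists the output and $x^0$. By \eqref{eq:sur} it yields the exact gradient of $f$ at the output, from which the next run starts. While this request is pending, $\Lambda$ is positive, so the wait adds at most $\mu^{-1/2}$ to $S^\mu$. Lemma~\ref{lem:wait} holds for $S^\mu$ with the same proof. If exactly $j$ runs are finished by time $K$, then $S_K^\mu\le(j+1)(2N/\sqrt L+\mu^{-1/2})$, and the gap has shrunk by a factor $2^j$.
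\end{proof}

\subsection{Optimality}

In the lower bounds, an \emph{algorithm} is any randomized rule for choosing the messages and the output. It may know $\nu$, $R$, the whole schedule, and all $f_i(x^0)$ and $\nabla f_i(x^0)$. Its messages may have any size, as long as that size is bounded independently of the dimension.

\begin{theorem}[Lower bound on every schedule]\label{thm:lower}
For every $\nu$, $R$, schedule, $K\ge1$ and algorithm, there is a problem in $\mathcal P(\nu,R)$ with $g=0$ on which the expected error at time $K$ is at least $R^2/(2304\,S_K^2)$.
\end{theorem}

Now suppose that every job of worker $i$ takes physical time $\theta_i>0$. Put $\theta_{\min}=\min_i\theta_i$ and
\[
A_h=\{i:\theta_i\le h\},\qquad\Gamma(T)=\int_0^T\Lambda(A_h)\,h\,dh .
\]

\begin{theorem}[Constant speeds]\label{thm:fixed}
Let $T>0$ and $2^m\ge T/\theta_{\min}$. With suitable tolerances, a run of \alg\ finishes by physical time $T$ with expected error at most
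\[
513\cdot4^p\,\frac{\Gamma(T)R^2}{T^2}.
\]
Conversely, every algorithm has expected error at least $10^{-4}\,\Gamma(T)R^2/T^2$ at time $T$ on some problem in $\mathcal P(\nu,R)$ with $g=0$.
\end{theorem}

Both lower bounds are proved in Appendices~\ref{app:A} and~\ref{app:B}. In the case \eqref{eq:metric} of pairwise similarity, the hard functions $f_i$ are all convex.

\begin{proof}[Proof of the upper bound]
Let $\Delta=T/N\le\theta_{\min}$ and $\lambda_l=\Lambda(A_{2^{l-1}\Delta})$, which agrees with $\lambda_{-1}=L$. Worker $i$ answers a request within time $2\theta_i$ of its posting. So a request of level $l$ is served within time $2^l\Delta$. By induction, iteration $t$ is completed by time $t\Delta$.

Put $h_l=2^{l-2}\Delta$. Since $\Lambda(A_h)$ is nonincreasing in $h$,
\[
\Delta^2\sum_{l=0}^m4^l\lambda_{l-1}=16\sum_{l=0}^mh_l^2\Lambda(A_{h_l})\le\frac{128}{3}\sum_{l=0}^m\int_{h_l/2}^{h_l}\Lambda(A_h)\,h\,dh\le\frac{128}3\,\Gamma(T).
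\]
Proposition~\ref{prop:run} now gives the bound with the constant $512$. If some tolerances vanish, raise them to a small positive value; the constant $513$ absorbs the change.
\end{proof}

When computation rather than latency is the bottleneck, every gradient should be charged. The optimal error is then still determined up to a subpolynomial factor.

\begin{corollary}[One gradient per exchange]\label{cor:single}
Suppose that each message contains a single point, and let $m=\lceil\log_2(T/\theta_{\min})\rceil\ge1$. The optimal error at time $T$ lies between $10^{-4}\,\Gamma(T)R^2/T^2$ and $2^{O(\sqrt m)}\,\Gamma(T)R^2/T^2$. For quadratic $f_i$, the factor $2^{O(\sqrt m)}$ improves to $O(m^2)$.
\end{corollary}

\begin{proof}
Merge $Q=m(2b+2)$ consecutive jobs of each worker into one. This multiplies each $\theta_i$ by $Q$, and replaces $\Gamma(T)$ by $Q^2\Gamma(T/Q)\le Q^2\Gamma(T)$. With $p=\lceil\sqrt m\rceil$ we have $4^pQ^2=2^{O(\sqrt m)}$.

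For quadratics take $p=1$. The forecasts of one level on one block then lie on a line, along which the gradients are affine. Six points per request suffice, so we may take $Q=6m$.
\end{proof}

\subsection{Comparison of the results with the literature}

With no similarity at all, Corollary~\ref{cor:sc} needs $O(\sqrt{(L/\mu)\log(2L/\mu)})$ epochs to halve the error. The guarantee of \cite{MIM} for workers with common constants needs order $L/\mu$ epochs, with one vector per message. With similarity, epochs are no longer the relevant unit of time.

Consider $L$-smooth functions with $\delta$-smooth differences, $\delta\le L$. By \eqref{eq:metric}, $\Lambda(A)=\delta(1-|A|/M)$ for $A\ne\emptyset$. For $T\ge\theta_{\max}=\max_i\theta_i$ this gives
\[
2\Gamma(T)=(L-\delta)\theta_{\min}^2+\frac\delta M\sum_i\theta_i^2,
\]
which proves \eqref{eq:headline}. The table lists the order of the error, multiplied by $T^2/R^2$.

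\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c}
Method & Error $\times\,T^2/R^2$\\\hline
Synchronous accelerated gradient & $L\theta_{\max}^2$\\
Sliding \cite{Kov}, with the fastest worker as server & $L\theta_{\min}^2+\delta\theta_{\max}^2$\\
\alg\ with fixed $p$, and the lower bound & $L\theta_{\min}^2+\frac\delta M\sum_i\theta_i^2$
\end{tabular}
\end{center}

The last row is smaller than the second by a factor of up to order $M$. The first two methods use one gradient per exchange. Under that restriction our upper bound carries the extra factor of Corollary~\ref{cor:single}.

\section{Illustrations}\label{sec:ill}

The following examples are computed from the theorems.

\paragraph{Clusters with changing representatives.} Let the $f_i$ be $L$-smooth, with $\delta$-smooth differences inside each cluster. Suppose that every interval of physical length $1$ contains a complete job from each cluster, by any of its members. Suppose also that every interval of length $H\ge1$ contains a complete job of each worker.

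A window that lasts more than $1$ has $\Lambda\le\delta$, and one that lasts more than $H$ has $\Lambda=0$. If exchange $K$ occurs at time $T$, it follows that $S_K\ge T/\max(\sqrt L,H\sqrt\delta)$. The error is therefore
\[
O\big((L+\delta H^2)R^2\log(2K)/T^2\big),
\]
although the responsive workers may change all the time. Counting epochs would give $LH^2$ in place of $L+\delta H^2$.

\paragraph{Local repetitions.} A burst of consecutive exchanges with one worker $i$ adds at most $\Lambda(\{i\})^{-1/2}$ to the clock, whatever its length. A single exchange is a window of length $L^{-1/2}$. So a long burst gains more than a constant factor in this bound only if $\Lambda(\{i\})\ll L$, that is, only if $f_i$ is a good model of $f$.

If the master holds data, it acts as a very fast worker whose jobs are local steps. By \eqref{eq:headline}, faster local steps help until $L\theta_{\min}^2$ falls to the order of $\frac\delta M\sum_i\theta_i^2$.

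\paragraph{The logarithm in Theorem~\ref{thm:upper} is needed.} Take workers $i=0,\dots,m$ with $\theta_i=2^i$ and $\nu(w)=M\sum_i4^{-i}|w_i|$, and let $T=2^m$. Then $\Gamma(T)=(m+1)/2$, and $K\le2T$ exchanges occur by time $T$. A window of duration $d$ has $\Lambda\le16/(3d^2)$, so $S_K\ge T/3$. By Theorem~\ref{thm:fixed}, the optimal error is at least of order $R^2\log K/S_K^2$. On this schedule \alg\ is optimal up to a constant.

\section{Conclusions}

The cost of a late worker is set by the part of the objective that the workers heard in the meantime cannot reproduce. We have turned this principle into upper and lower bounds for every seminorm describing the similarity. They match up to a logarithm on every schedule, and up to universal constants for constant speeds.

Some questions remain open. We do not identify the optimal error up to constants on irregular schedules. With one gradient per exchange we treat only constant speeds, and we do not know whether the factor $2^{O(\sqrt m)}$ is necessary. We give no lower bound for the linear rate of Corollary~\ref{cor:sc}. Finally, the method uses exact gradients and needs to know $\nu$.

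\appendix

\section{Proof of a general lower bound}\label{app:A}

Both lower bounds follow from the next lemma. Each vector $v_J$ is a direction of curvature that the workers in $A_J$ cannot see, and $E_k$ contains what the master can have discovered by time $k$.

\begin{lemma}\label{lem:hard}
Fix a schedule and a time $K$. Let $(v_J)_{J\in\mathcal J}$ be a finite family of nonzero vectors of $\R^D$ with $\sum_Jv_Jv_J^\top\preceq I$, and attach a set $A_J$ of workers to each $J$. Let $\xi\in\R^D$ be nonzero, and let $E_0\subseteq\dots\subseteq E_K$ be subspaces of $\R^D$. Assume that
\begin{enumerate}
\item[(a)] $v_J\in E_0$ whenever $\ip{v_J}{\xi}\ne0$;
\item[(b)] for every job $(i,k,k')$ with $k'\le K$ and every $J$ with $i\notin A_J$, either $v_J\perp E_k$ or $v_J\in E_{k'}$.
\end{enumerate}
Put
\[
q=\min_{y\in E_K}\ \frac12\sum_J\Lambda(A_J)\ip{v_J}{y-\xi}^2 .
\]
Then every algorithm has expected error at least $qR^2/(16\|\xi\|^2)$ at time $K$ on some problem in $\mathcal P(\nu,R)$ with $g=0$.
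\end{lemma}

\begin{proof}
We may assume that $x^0=0$, $\|\xi\|=R$ and $q>0$. Then $\beta=\sum_J\Lambda(A_J)$ is positive. Choose $\varepsilon>0$ with $4\varepsilon|\mathcal J|\le1$ and $2\varepsilon\beta R^2\le q$.

\emph{The functions.} Apply the Hahn--Banach theorem to the seminorm $w\mapsto\min\{\nu(w-w'):w'_i=0\text{ for }i\notin A_J\}$. It gives $\chi^J\in\R^M$ such that
\[
|\ip{\chi^J}{w}|\le\nu(w)\ \text{ for all }w,\qquad\chi^J_i=0\ \text{ for }i\in A_J,\qquad\ip{\chi^J}{\bar w}=\Lambda(A_J).
\]
Let $U$ be a uniformly random $n\times D$ matrix with orthonormal columns, and put $u_J=Uv_J$. Define
\[
r_J(x)=\begin{cases}|\ip{u_J}{x}-\ip{v_J}{\xi}|&\text{if }v_J\in E_0,\\ \big(|\ip{u_J}{x}|-\varepsilon\|x\|\big)_+&\text{otherwise,}\end{cases}
\]
and
\[
\psi_J(x)=\frac12r_J(x)^2+\frac\varepsilon2\|x\|^2,\qquad f_i=\frac12\sum_J\chi^J_i\,\psi_J .
\]

\emph{They belong to the class.} Each $\psi_J$ has a Lipschitz gradient. In the second case of the definition, at a point where $r_J(x)>0$, the Hessian of $r_J^2/2$ is
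\[
(\pm u_J-\varepsilon\tilde x)(\pm u_J-\varepsilon\tilde x)^\top-\varepsilon\,\frac{r_J(x)}{\|x\|}\,(I-\tilde x\tilde x^\top),\qquad\tilde x=\frac x{\|x\|}.
\]
Since $\|u_J\|\le1$, in both cases $0\preceq\nabla^2\psi_J\preceq u_Ju_J^\top+4\varepsilon I$ almost everywhere. Hence $\sum_J\nabla^2\psi_J\preceq2I$, and
\[
\sum_iw_if_i=\frac12\sum_J\ip{\chi^J}{w}\,\psi_J
\]
is $\nu(w)$-smooth. The average $f=\frac12\sum_J\Lambda(A_J)\psi_J$ is convex. In the case \eqref{eq:metric} the vectors $\chi^J$ can be taken nonnegative, and then each $f_i$ is convex too.

By (a), every $r_J$ vanishes at $U\xi$. So $f(x)\ge\varepsilon\beta\|x\|^2/4$ for all $x$, with equality at $U\xi$. Therefore $f$ has a minimizer of norm at most $R$, and $\min f\le q/8$.

\emph{The algorithm stays close to $UE_k$.} Consider a modified execution in which, during each job $(i,k,k')$, the terms $r_J$ with $v_J\perp E_k$ are replaced by zero. By (b), the answers of this job depend on $U$ only through the queried points and the restriction $U|_{E_{k'}}$. The initial information depends only on $U|_{E_0}$. By induction, any point $x$ sent at time $k$ is a function of the algorithm's coins and of $U|_{E_k}$. The same holds for the output $\hat x$, with $k=K$.

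Condition on the coins and on $U|_{E_k}$. For a unit vector $e\perp E_k$, the vector $Ue$ is uniform on a sphere in a subspace of dimension at least $n-D$. Let $\Pi_k$ be the orthogonal projection onto $E_k^\perp$. Markov's inequality shows that
\begin{equation}\label{eq:good}
\|\Pi_kU^\top x\|\le\varepsilon\|x\|
\end{equation}
fails with probability at most $D/(\varepsilon^2(n-D))$. The number of points is bounded independently of $n$. So for large $n$, with probability at least $1/2$, \eqref{eq:good} holds for all queried points and for the output.

On this event the omitted terms $r_J^2$ vanish, with their gradients, at the queried points. The modified execution then coincides with the true one.

\emph{The error.} On the same event, let $y$ be the projection of $U^\top\hat x$ onto $E_K$. By (a) and \eqref{eq:good},
\[
|\ip{v_J}{y-\xi}|\le r_J(\hat x)+2\varepsilon\|\hat x\| .
\]
Since $4\varepsilon\le1$, this gives $\frac12\ip{v_J}{y-\xi}^2\le2\psi_J(\hat x)$. Summing with the weights $\Lambda(A_J)$ yields $q\le4f(\hat x)$, so $f(\hat x)-\min f\ge q/8$. The expected error over $U$ and the coins is thus at least $q/16$, and some fixed $U$ achieves this bound.
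\end{proof}

\section{Proofs of the two lower bounds}\label{app:B}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $0=k_0<\dots<k_J=K$ attain the minimum in \eqref{eq:clock}. For $1\le j\le J$ put $A_j=A(k_{j-1},k_j-1)$, and put $A_0=A_{J+1}=\emptyset$. Let $\ell_j=\Lambda(A_j)^{-1/2}$ for $0\le j\le J+1$, and $\ell_{J+2}=0$. Since $\ell_0=\ell_{J+1}=L^{-1/2}\le S_K$, the total $\Sigma=\sum_j\ell_j$ is at most $3S_K$.

In the space with orthonormal basis $e_0,\dots,e_{J+1}$, define $\xi_j=\sqrt{\ell_j+\ell_{j+1}}$ and
\[
v_0=\frac{e_0}{\sqrt2},\qquad v_j=\frac{\xi_je_{j-1}-\xi_{j-1}e_j}{\sqrt{2(\xi_{j-1}^2+\xi_j^2)}}\quad(1\le j\le J+1).
\]
Let $E_k$ be the span of the $e_j$ with $j\le J$ and $k_j\le k$.

The $v_j$ of a given parity have disjoint supports and squared norm $1/2$, so $\sum_jv_jv_j^\top\preceq I$. Condition (a) holds because $v_0\in E_0$ and $v_j\perp\xi$ for $j\ge1$.

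For (b), take a job $(i,k,k')$ with $k'\le K$. We have $v_0\in E_{k'}$, and $v_{J+1}\perp E_k$ because $k<K$. Let $1\le j\le J$, and suppose that $v_j$ is neither orthogonal to $E_k$ nor contained in $E_{k'}$. Then $k_{j-1}\le k<k'<k_j$, so $i\in A_j$. This proves (b).

For $y\in E_K$, put $\pi_j=1-y_j/\xi_j$ and $\pi_{-1}=0$, so that $\pi_{J+1}=1$. For $j\ge1$ we have $\xi_{j-1}^2,\xi_j^2\ge\ell_j$, and hence
\[
\ip{v_j}{y-\xi}^2=\frac{(\pi_j-\pi_{j-1})^2}{2(\xi_{j-1}^{-2}+\xi_j^{-2})}\ge\frac{\ell_j}4(\pi_j-\pi_{j-1})^2 .
\]
The same lower bound holds for $j=0$. By the Cauchy--Schwarz inequality,
\[
\frac12\sum_j\ell_j^{-2}\ip{v_j}{y-\xi}^2\ge\frac18\sum_j\frac{(\pi_j-\pi_{j-1})^2}{\ell_j}\ge\frac1{8\Sigma}.
\]
As $\|\xi\|^2\le2\Sigma$, we get $q/\|\xi\|^2\ge1/(16\Sigma^2)\ge1/(144S_K^2)$. Lemma~\ref{lem:hard} concludes the proof. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:fixed}}

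Here all time scales must be made hard at once, and we use Haar vectors to do so. Write $T=N\Delta$ with $N=2^m$ and $\Delta\le\theta_{\min}$. Let $D=6N$ and $\xi=(1,\dots,1)\in\R^D$. Extend vectors of $\R^D$ by zero to all integer indices, and put
\[
\bar y^{\,h}_j=\frac1h\sum_{r=j}^{j+h-1}y_r .
\]
For $h=2^l$ with $0\le l\le m$, and for $2-2h\le j\le D-2h+1$, define $v_{l,j}\in\R^D$ by
\[
\ip{v_{l,j}}{y}=\tfrac12\big(\bar y^{\,h}_j-\bar y^{\,h}_{j+h}\big).
\]
Attach to $v_{l,j}$ the set $\{i:\theta_i<2^l\Delta\}$, and let $\Lambda_l$ be the value of $\Lambda$ on this set. Note that $\Lambda_0=L$.

The parallelogram law gives
\[
\sum_{j\in\mathbb Z}\tfrac14\big(\bar y^{\,h}_j-\bar y^{\,h}_{j+h}\big)^2=\|\bar y^{\,h}\|^2-\|\bar y^{\,2h}\|^2 .
\]
Summing over $l$ shows that $\sum_{l,j}v_{l,j}v_{l,j}^\top\preceq I$.

Let $K$ be the last exchange up to time $T$, and let $\tau_k$ be the physical time of exchange $k$. Take for $E_k$ the span of the first $2N+\lfloor2\tau_k/\Delta\rfloor$ coordinates. This number is at most $4N$.

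If $\ip{v_{l,j}}{\xi}\ne0$, then $j\le0$ and $v_{l,j}$ is supported on the first $2h\le2N$ coordinates. This is (a). A worker outside the set attached to $v_{l,j}$ has $\theta_i\ge h\Delta$, so $E_k$ gains at least $2h$ coordinates during each of its jobs. The support of $v_{l,j}$ lies in an interval of $2h$ coordinates, which gives (b).

For $y\in E_K$, the vector $y'=\xi-y$ equals $0$ at indices up to $0$ and equals $1$ on $(4N,6N]$. For fixed $l$, the sum of $\ip{v_{l,j}}{y'}$ over the $D$ values of $j$ therefore telescopes to $-h/2$. By the Cauchy--Schwarz inequality, $\sum_j\ip{v_{l,j}}{y'}^2\ge4^l/(4D)$. Hence
\[
\frac{q}{\|\xi\|^2}\ge\frac1{8D^2}\sum_{l=0}^m4^l\Lambda_l=\frac{\Delta^2}{288\,T^2}\sum_{l=0}^m4^l\Lambda_l .
\]
Finally, $\Lambda(A_s)\le\Lambda_l$ for $s\ge2^l\Delta$, so
\[
\Gamma(T)\le\frac12L\Delta^2+\frac32\Delta^2\sum_{l<m}4^l\Lambda_l\le2\Delta^2\sum_{l=0}^m4^l\Lambda_l .
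\]
Lemma~\ref{lem:hard} gives an expected error of at least $\Gamma(T)R^2/(9216\,T^2)$. \qed

\end{document}
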